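\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\br}{\mathbb R}
\newcommand{\m}{\mathsf m}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Quasiconformal and one-point rigidity]{Quasiconformal and one-point rigidity of Zariski dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
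Canary, Oh and Zimmer proved that an isomorphism between Zariski dense discrete subgroups of simple real algebraic groups extends to the ambient groups if it has a bi-Lipschitz boundary map. We show that a quasiconformal boundary map suffices once the dimension of the limit set exceeds an explicit threshold. For split groups the threshold is $1$, and it is sharp. With no assumption on the dimension, it suffices that the map be bi-Lipschitz at one Myrberg point, or have an injective derivative at one conical point. The last result answers a question of those authors.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G_1$ and $G_2$ are non-compact connected simple real algebraic groups of adjoint type. Let $\Ga_1<G_1$ be a countable Zariski dense subgroup and let
$$\rho:\Ga_1\to G_2$$
be a homomorphism with Zariski dense image $\Ga_2$. Neither group need be discrete. Fix proper parabolic subgroups $P_i<G_i$ and Riemannian metrics on $\F_i=G_i/P_i$, and let $\La_i\subset\F_i$ be the limit set of $\Ga_i$. A \emph{boundary map} is a continuous $\rho$-equivariant map $f:\La_1\to\La_2$.

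We call $f$ \emph{algebraic} if $\rho$ extends to an isomorphism $\bar\rho:G_1\to G_2$ and, for some proper parabolic subgroup $Q\supset P_2$, the composition of $f$ with $\F_2\to G_2/Q$ is the restriction of a $\bar\rho$-equivariant submersion $\F_1\to G_2/Q$. For maximal $P_1$ and $P_2$, this says that $f$ is the restriction of the diffeomorphism $\F_1\to\F_2$ induced by $\bar\rho$.

For isomorphisms of discrete groups, Canary, Oh and Zimmer \cite[Theorems 1.1, 1.3 and 4.7]{COZ} showed that $f$ is algebraic if it is bi-Lipschitz, or more generally \emph{$\kappa$-bi-H\"older} for some $\kappa>0$:
\begin{equation}\label{holder}
C^{-1}d(\xi,x)^\kappa\le d(f(\xi),f(x))\le C\,d(\xi,x)^\kappa
\end{equation}
for all $\xi,x\in\La_1$. We weaken this hypothesis in two directions.

A homeomorphism $f$ is \emph{quasiconformal} if its dilatation
$$H_f(\xi)=\limsup_{r\to0}\frac{\sup\{d(f(\xi),f(x)):x\in\La_1,\ d(\xi,x)\le r\}}{\inf\{d(f(\xi),f(x)):x\in\La_1,\ d(\xi,x)\ge r\}}$$
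is bounded on $\La_1$. Quasisymmetric maps, and in particular $\kappa$-bi-H\"older maps, are quasiconformal. In real hyperbolic space this condition carries no rigidity by itself, since it holds for every isomorphism between convex cocompact groups \cite{Tu2}. The situation in higher rank is different. Let $\theta_1$ be the set of simple restricted roots whose root spaces lie in the unipotent radical of $P_1$, and set
$$\m=\max_{\al\in\theta_1}\dim\fg_\al .$$
Thus $\m=1$ if $G_1$ is split, and $\m=2$ if $G_1$ is complex.

\begin{theorem}[Quasiconformal rigidity theorem I]\label{qc1}
Suppose that $\La_1$ has Hausdorff dimension greater than $\m$, or that $P_1$ is maximal and $\mathcal H^{\m}(\La_1)=\infty$. If $\rho$ has a quasiconformal boundary map, then $\rho$ extends to a Lie group isomorphism $G_1\to G_2$.
\end{theorem}

Here $\mathcal H^\m$ is Hausdorff measure. For Anosov groups we obtain the endpoint and the full conclusion for all parabolic subgroups.

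\begin{theorem}[Quasiconformal rigidity theorem II]\label{qc2}
If $\Ga_1$ is $P_1$-Anosov and $\mathcal H^{\m}(\La_1)=\infty$, then every quasiconformal boundary map is algebraic.
\end{theorem}

For example, if two Zariski dense groups divide strictly convex domains of dimension at least $3$, then every equivariant quasiconformal map between the boundaries of the domains is projective.

\begin{Rmk}
\begin{enumerate}
\item For all split $G_1,G_2$ and all $P_1,P_2$, both theorems fail for some groups with $0<\mathcal H^1(\La_1)<\infty$; see Proposition \ref{hitchin}. We do not claim that $\m$ is the best threshold for every non-split group.
\item The proofs only use that $H_f$ is finite on a non-meagre subset of $\La_1$. In Theorem \ref{qc1}, Hausdorff dimension may be replaced by Assouad dimension.
\item In Theorem \ref{qc1}, $f$ is algebraic as soon as some proper parabolic subgroup contains $P_2$ and a conjugate of $\bar\rho(P_1)$, for instance if $P_1$ or $P_2$ is minimal. We do not know whether this is automatic without the Anosov hypothesis.
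\end{enumerate}
\end{Rmk}

The next theorem needs no assumption on $\La_1$. We say that $f$ is $\kappa$-bi-H\"older \emph{at} $\xi$ (bi-Lipschitz at $\xi$ if $\kappa=1$) when \eqref{holder} holds for this one $\xi$ and all nearby $x\in\La_1$. We say that $f$ is \emph{differentiable at} $\xi$ if, in charts centered at $\xi$ and $f(\xi)$, there is a linear map $D$ with $f(x)=Dx+o(\|x\|)$ as $x\to\xi$ in $\La_1$.

\begin{theorem}[One-point rigidity theorem]\label{one}
A boundary map $f$ is algebraic in each of the following cases:
\begin{enumerate}
\item $f$ is $\kappa$-bi-H\"older at one Myrberg point of $\La_1$; in this case $\kappa=1$.
\item $f$ is differentiable and bi-Lipschitz at one conical point of $\La_1$; for instance, it has an injective derivative there.
\end{enumerate}
\end{theorem}

The two kinds of points are defined in Section \ref{s:one}. The set of Myrberg points depends only on $\Ga_1$. It is residual and has full harmonic measure for every non-degenerate random walk (Lemma \ref{myr}). In particular, (1) contains the theorem of \cite{COZ}.

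Part (2) is due to Tukia \cite{Tu} for M\"obius groups. See Ivanov \cite{Iv} for other rank one groups and Pozzetti--Sambarino \cite{PS} for a related result on hyperconvex groups. Its validity in higher rank was asked in \cite[Remark 4.5]{COZ} for limit sets which are $C^1$-submanifolds. Proposition \ref{tukia} answers that question for all semisimple groups and all limit sets. Rigidity criteria of another kind, in terms of conformal measures, are given in \cite{KO,KZ}.

We also sharpen the conclusion of \cite{COZ} to a characterization.

\begin{theorem}[Bi-H\"older boundary maps]\label{class}
A boundary map $f$ is $\kappa$-bi-H\"older if and only if $\kappa=1$, $f$ is algebraic, and, for the smallest possible $Q$, both $\La_1\to G_2/Q$ and $\La_2\to G_2/Q$ are bi-Lipschitz embeddings.
\end{theorem}

\subsection*{On the proofs}
As in \cite{COZ} and \cite{KO}, we pass to the self-joining $(\operatorname{id}\times\rho)(\Ga_1)$. From \cite{COZ} we also take the idea of playing contraction rates of loxodromic elements against Benoist's theorem on the limit cone. A quasiconformal map need not preserve these rates, so we use their differences.

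A loxodromic element $\ga$ has a most slowly contracted coordinate $u$, with values in a space of dimension at most $\m$. Suppose that $u$ nearly identifies two limit points $x$ and $y$. Under iteration of $\ga$, the point $y$ then overtakes points which started much closer to $x$. By quasiconformality the same happens, at the same times, in $\La_2$. This determines the H\"older exponent of $f$ at $x$, over a range of scales, in terms of the Jordan projection of $\ga$. If $\rho$ does not extend, different elements $\ga$ give incompatible exponents. So at each point and scale, one of finitely many maps $u$ separates $x$ from the other limit points, and this bounds the dimension. Injectivity of such maps $u$ is the hyperconvexity condition studied in \cite{PSW,FPV}.

For Theorem \ref{one} we zoom in at the given point, following Tukia; the use of Myrberg points in rigidity goes back to Agard \cite{Ag}. We have no control over the zooming sequence in $G_2$. In its place we use that the rescaled charts are rational maps of bounded degree.

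\section{Preliminaries}

Let $G$ be a connected semisimple real algebraic group, with Cartan decomposition $G=KA^+K$, Cartan projection $\mu:G\to\fa^+$ and simple restricted roots $\Pi$. Let $P=MAN$ and $MAN^-$ be the standard opposite minimal parabolic subgroups, and let $w_0\in K$ represent the longest Weyl element. For non-empty $\theta\subset\Pi$, let $\Phi_\theta$ be the set of positive roots outside the span of $\Pi-\theta$, and put
$$\fn_\theta=\bigoplus_{\beta\in\Phi_\theta}\fg_\beta,\qquad \fn_\theta^-=\bigoplus_{\beta\in\Phi_\theta}\fg_{-\beta}.$$
Let $P_\theta\supset P$ be the parabolic subgroup with unipotent radical $\exp\fn_\theta$, and let $\F_\theta=G/P_\theta$. We suppress the projections between these spaces from the notation. For $\al\in\Pi$, fix a $K$-invariant Riemannian distance $d_\al$ on $\F_\al$. Then $d_\theta=\max_{\al\in\theta}d_\al$ is bi-Lipschitz equivalent to any Riemannian distance on $\F_\theta$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive multiplicative constants.

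For $g_n=l_n'a_nl_n\in KA^+K$ and $z\in\F_\Pi$, we write $g_n\to z$ if $l_n'P\to z$ and $\al(\log a_n)\to\infty$ for all $\al\in\Pi$. In that case $g_ng\to z$ for every $g\in G$.

An element $\ga=h\,am\,h^{-1}$ with $a\in\operatorname{int}A^+$ and $m\in M$ is \emph{loxodromic}. Its Jordan projection is $\la(\ga)=\log a$, and $\ga^{\pm n}\to\ga^\pm$, where $\ga^+=hP$ and $\ga^-=hw_0P$. The \emph{limit cone} $\mathcal L$ of $\Ga<G$ is the closure of the union of the rays $\br_+\la(\ga)$ over loxodromic $\ga\in\Ga$.

\begin{theorem}[Benoist \cite{Be}]\label{ben}
Let $\Ga<G$ be Zariski dense.
\begin{enumerate}
\item Each $\F_\theta$ contains a unique $\Ga$-minimal set $\La_\theta$, the limit set. The pairs $(\ga^+,\ga^-)$, for loxodromic $\ga\in\Ga$, are dense in $\La_\Pi\times\La_\Pi$.
\item The cone $\mathcal L$ is convex with non-empty interior, and $\mu(\Ga)$ lies within bounded distance of it.
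\end{enumerate}
\end{theorem}

In particular, $\la(\ga)$ can be chosen in any non-empty open subcone of $\mathcal L$ and outside any finite union of hyperplanes. From now on $\Ga<G$ is Zariski dense. By minimality, finitely many $\Ga$-translates of any non-empty open subset of $\La_\theta$ cover $\La_\theta$.

\begin{lem}\label{move}
Let $U\subset\La_\theta$ be non-empty and open. There is a finite set $S\subset\Ga$ such that every triple in $\La_\theta$ is moved into $U$ by an element of $S$.
\end{lem}
\begin{proof}
Take a loxodromic $\ga\in\Ga$ with $\ga^+\in U$. Its basin of attraction is Zariski open, so some element of $\Ga$ moves a given triple into the basin. A power of $\ga$ then moves it into $U$. Now use the compactness of $\La_\theta^3$.
\end{proof}

Let $\theta_1,\theta_2\subset\Pi$ be non-empty, let $f:\La_{\theta_1}\to\La_{\theta_2}$ be continuous and $\Ga$-equivariant, and put $\theta=\theta_1\cup\theta_2$.

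\begin{lem}\label{graph}
The embedding $(\pi_1,\pi_2):\F_\theta\to\F_{\theta_1}\times\F_{\theta_2}$ identifies $\La_\theta$ with the graph of $f$.
\end{lem}
\begin{proof}
Take $x\in\La_\theta$. By Zariski density there is a loxodromic $\ga\in\Ga$ whose basins in $\F_\theta$ and $\F_{\theta_2}$ contain $x$ and $f(\pi_1x)$. Then $f(\pi_1\ga^+)=\lim\ga^nf(\pi_1x)=\pi_2\ga^+$. By minimality, $f\circ\pi_1=\pi_2$ on $\La_\theta$ and $\pi_1(\La_\theta)=\La_{\theta_1}$.
\end{proof}

We therefore identify $\La:=\La_\theta$ with $\La_{\theta_1}$, and write
$$d=d_{\theta_1},\qquad d'=d_{\theta_2}.$$
Thus $d'(x,y)$ is the distance between $f(x)$ and $f(y)$.

The setting of the introduction reduces to this one. Since $G_1$ and $G_2$ are simple and adjoint, Goursat's lemma leaves two possibilities (cf.\ \cite{DK}).
\begin{itemize}
\item \emph{The product case.} The group $\Ga=(\operatorname{id}\times\rho)(\Ga_1)$ is Zariski dense in $G=G_1\times G_2$. Then $\F_i=\F_{\theta_i}$, where $\theta_i$ consists of roots of $G_i$.
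\item \emph{The diagonal case.} The map $\rho$ extends to an isomorphism. We use it to identify $G_2$ with $G=G_1$, and take $\Ga=\Ga_1$ and $\F_i=\F_{\theta_i}$.
\end{itemize}
By Lemma \ref{graph}, \emph{$f$ is algebraic if and only if $\theta_1\cap\theta_2\ne\emptyset$}. The smallest $Q$ then corresponds to $P_{\theta_1\cap\theta_2}$.

\section{Contraction rates and transverse pairs}

The map $X\mapsto\exp(X)P_\theta$ is an isomorphism of $\fn_\theta^-$ onto a Zariski open set $\cO_\theta\subset\F_\theta$. Let $\varphi_\theta$ be its inverse. For $\al\in\Pi$ and $\beta\in\Phi_\al$, let $\varphi_{\al,\beta}$ be the $\fg_{-\beta}$-component of $\varphi_\al$, and put
$$u_\al=\varphi_{\al,\al}:\cO_\al\to\fg_{-\al}.$$
Fix a $K$-invariant Euclidean norm on $\fg$. Since $\al$ is simple, $N^-$ acts on the coordinate $u_\al$ by translations, so $MAN^-$ acts on it by similarities.

The group $AM$ acts linearly in the chart $\varphi_\al$. Hence, for $a\in A$ and $m\in M$,
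\begin{equation}\label{lin}
d_\al(amx,amy)\asymp\max_{\beta\in\Phi_\al}e^{-\beta(\log a)}\|\varphi_{\al,\beta}(x)-\varphi_{\al,\beta}(y)\|,
\end{equation}
uniformly as long as $amx$ and $amy$ stay in a compact subset of $\cO_\al$. In particular, \eqref{lin} is uniform for $a\in A^+$ and $x,y$ in a compact subset of $\cO_\al$. Every $\beta\in\Phi_\al-\{\al\}$ is obtained by adding simple roots to $\al$, so $u_\al$ is the most slowly contracted coordinate.

\begin{lem}\label{zar}
Let $\xi\in\F_\theta$, and let $0\ne v_\al\in T_\xi\F_\al$ for each $\al\in\theta$. The set of $g\in G$ such that $g\xi\in\cO_\theta$ and $du_\al(gv_\al)\ne0$ for all $\al\in\theta$ is Zariski open and non-empty.
\end{lem}
\begin{proof}
Openness is clear. As $G$ is irreducible, we may treat one $\al$ at a time, and we may assume that $\xi=eP_\al$. The Killing form identifies $T_\xi\F_\al$ with the dual of $\fn_\al$, and $\ker du_\al$ with the annihilator of $\fg_\al$. If $du_\al(nv_\al)=0$ for all $n\in N$, then $v_\al$ annihilates the ideal of $\fn_\Pi$ generated by $\fg_\al$. This ideal is $\fn_\al$, because the simple root spaces generate $\fn_\Pi$. Thus $v_\al=0$, a contradiction.
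\end{proof}

For a loxodromic $\ga=h\,am\,h^{-1}$, put $\cO^\ga_\theta=h\cO_\theta$ and $u_\al^\ga=u_\al\circ h^{-1}$.

\begin{lem}\label{trans}
Let $\xi_0\in\La$, let $\ga\in\Ga$ be loxodromic, and put $\la=\la(\ga)$. There are a finite set $S_\ga\subset\Ga$ and a neighborhood $U$ of $\xi_0$ in $\La$ such that the following estimates hold uniformly in $x,y\in U$, $\al\in\theta$ and $k\ge0$.
\begin{enumerate}
\item For every $s\in S_\ga$ we have $s\overline U\subset\cO^\ga_\theta$ and
$$d_\al(\ga^ksx,\ga^ksy)\asymp\max_{\beta\in\Phi_\al}c_\beta e^{-k\beta(\la)},$$
where $0\le c_\beta\lesssim d_\al(x,y)$ is independent of $k$, and $c_\al=\|u^\ga_\al(sx)-u^\ga_\al(sy)\|$.
\item For some $s\in S_\ga$, depending only on $(x,y)$,
$$d_\al(\ga^ksx,\ga^ksy)\asymp e^{-k\al(\la)}d_\al(x,y).$$
\end{enumerate}
\end{lem}

In the situation of (2), we call the pair $(x,y)$ \emph{$s$-transverse}.

\begin{proof}
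For each tuple of unit vectors $v_\al\in T_{\xi_0}\F_\al$, Lemma \ref{zar} gives $s\in\Ga$ with $s\xi_0\in\cO_\theta^\ga$ and $d(u_\al^\ga\circ s)(v_\al)\ne0$ for all $\al\in\theta$. By compactness, finitely many $s$ serve all tuples, with a uniform lower bound on these derivatives. For small $U$, (1) now follows from \eqref{lin}.

Given $x,y\in U$, let $v_\al$ be the direction of $x-y$ in a chart of $\F_\al$ at $\xi_0$, or any direction if $d_\al(x,y)=0$. Take the corresponding $s$. Since $u_\al^\ga\circ s$ is $C^1$, for small $U$ we get $c_\al\gtrsim d_\al(x,y)$ for all $\al\in\theta$. Together with (1), this gives (2).
\end{proof}

\section{Quasiconformal rigidity}

A metric space is \emph{$\sigma$-homogeneous} if, for all $0<r\le R$, its $r$-separated subsets of diameter at most $R$ have $\lesssim(R/r)^\sigma$ points. A compact $\sigma$-homogeneous space has finite $\mathcal H^\sigma$-measure and Assouad dimension at most $\sigma$. Theorems \ref{qc1} and \ref{qc2} therefore follow from the next proposition.

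\begin{prop}\label{hom}
Suppose that $\theta_1\cap\theta_2=\emptyset$, and that $f$ is a homeomorphism with $H_f<\infty$ on a non-meagre set.
\begin{enumerate}
\item In the product case, $(\La,d)$ is $\sigma$-homogeneous for every $\sigma>\m$, and also for $\sigma=\m$ if $\#\theta_1=1$.
\item In either case, if $\Ga_1$ is $P_1$-Anosov, then $(\La,d)$ is $\m$-homogeneous.
\end{enumerate}
\end{prop}

We keep these hypotheses on $\theta_1,\theta_2$ and $f$ throughout the section.

\begin{lem}
There is $H>1$ such that, for all $x,y,w\in\La$,
\begin{equation}\label{Q}
H\,d(x,y)\le d(x,w)\quad\Longrightarrow\quad d'(x,y)\le H\,d'(x,w).
\end{equation}
\end{lem}
\begin{proof}
The statement is unaffected by bi-Lipschitz changes of metric, so we may use the metrics which define $H_f$. Let $Y_n$ be the set of $x$ for which $d(x,y)<d(x,w)<1/n$ implies $d'(x,y)\le n\,d'(x,w)$. These sets are closed and cover $\{H_f<\infty\}$. So some $Y_n$ contains a non-empty open set of diameter less than $1/n$. By Lemma \ref{move}, every triple is moved into this open set by one of finitely many elements of $\Ga$, and these are bi-Lipschitz for both $d$ and $d'$.
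\end{proof}

Call a loxodromic $\ga\in\Ga$ \emph{generic} if distinct positive roots take distinct values at $\la=\la(\ga)$. Let $\eta>0$ be the least gap between these values, and define the finite set
$$\Sigma(\ga)=\left\{\frac{(\al'-\beta')(\la)}{(\al-\beta)(\la)}:\ \begin{matrix}\al\in\theta_1,\ \beta\in\Phi_{\theta_1}-\{\al\},\\ \al'\in\theta_2,\ \beta'\in\Phi_{\theta_2}-\{\al'\}\end{matrix}\right\}.$$
Each part of Proposition \ref{hom} will use finitely many generic elements. We fix $\xi_0\in\La$, a neighborhood $U$ on which Lemma \ref{trans} holds for all of them, and a number $b$ which is at least $\max_{\al\in\theta_1}\al(\la)/\eta$ for all of them. It suffices to prove homogeneity for some neighborhood of $\xi_0$.

Write $\diam$ and $\diam_\beta$ for diameters with respect to $d$ and $d_\beta$. Let $\al\in\theta_1$, $0<r\le R$ and $c>0$.
\begin{itemize}
\item A set $E\subset U$ is \emph{$(\al,r,R)$-flat} for $\ga$ if $\diam E\le R$ and $\diam_\beta E\le r(r/R)^b$ for all $\beta\in\theta_1$ with $\beta(\la)<\al(\la)$.
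\item An \emph{$(\al,c)$-ladder} at $x\in U$ is a finite set $W\subset U-\{x\}$ such that $d_\al(x,w)\ge c\,d(x,w)$ for all $w\in W$, and the numbers $t_w=\log d(x,w)$ are pairwise at least $1$ apart.
\end{itemize}
The condition on $\diam_\beta E$ is empty when $P_1$ is maximal. The following lemma is the main step.

\begin{lem}\label{slope}
Let $\ga$ be generic, $\al\in\theta_1$ and $c>0$. There is $C\ge1$ with the following property. Let $s\in S_\ga$, let $E$ be $(\al,r,R)$-flat, let $x,y\in E$, and let $W\subset E$ be an $(\al,c)$-ladder at $x$ with $\#W\ge C$. Suppose that, for all $w\in W$, the pair $(x,w)$ is $s$-transverse and
$$\|u_\al^\ga(sx)-u_\al^\ga(sy)\|\le r\le d(x,w)\le d(x,y).$$
Then there are $\al'\in\theta_2$, $\sigma\in\Sigma(\ga)$ and a subset of $W$ with at least $\#W/C$ elements on which $\log d_{\al'}(x,w)-\sigma t_w$ varies by at most $C$.
\end{lem}

\begin{proof}
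All implied constants are independent of $E,r,R,x,y$ and $W$. Let $D_k$ and $D_k'$ be the pullbacks of $d$ and $d'$ by $\ga^ks$. They satisfy \eqref{Q} with the same $H$ for every $k$.

Put $k_*=\lceil\eta^{-1}\log(R/r)\rceil$. For $0\le k\le k_*$ we have $e^{k\al(\la)}\lesssim(R/r)^b$. So, by flatness, the roots $\beta\in\theta_1$ with $\beta(\la)<\al(\la)$ contribute $O(r)$ to $e^{k\al(\la)}D_k$ on $E$. Lemma \ref{trans} now gives
\begin{equation}\label{pure}
e^{k\al(\la)}D_k(x,w)\asymp d(x,w)\qquad(w\in W,\ 0\le k\le k_*),
\end{equation}
while
$$D_0(x,y)\asymp d(x,y),\qquad e^{k_*\al(\la)}D_{k_*}(x,y)\lesssim r+e^{-k_*\eta}R\lesssim r.$$
Fix a large constant $T$. Keeping a definite proportion of $W$, we may assume that the $t_w$ are at least $T$ apart from each other, from $\log r$, and from $\log d(x,y)$. For $T$ large, we then have
\begin{gather}
H D_0(x,w)\le D_0(x,y),\qquad HD_{k_*}(x,y)\le D_{k_*}(x,w),\label{ends}\\
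(H+1)D_k(x,w)\le D_k(x,w')\qquad\text{if }t_w<t_{w'},\ 0\le k\le k_*.\label{order}
\end{gather}

\noindent{\bf Claim:} For each $w\in W$ there is $k=k_w\in[0,k_*]$ such that
\begin{equation}\label{cross}
D_k(x,y)\asymp D_k(x,w)\quad\text{and}\quad D'_k(x,y)\asymp D'_k(x,w).
\end{equation}

Let $F(k)=\log(D_k(x,y)/D_k(x,w))$, and define $F'(k)$ likewise using $D'_k$. Both have bounded increments, as $\ga$ is bi-Lipschitz. By \eqref{ends} there is a first time $k''\le k_*$ with $F\le-\log H$, and a last time $k'<k''$ with $F\ge\log H$. On $[k',k'']$ we have $F=O(1)$. By \eqref{Q}, $F'(k')\ge-\log H$ and $F'(k'')\le\log H$. Hence $F'=O(1)$ at some time in $[k',k'']$, which proves the claim.

\smallskip
By Lemma \ref{trans}, there are numbers $c_\beta,c'_{\beta'}\ge0$, independent of $k$ and $w$, with
\begin{gather*}
D_k(x,y)\asymp\max_{\beta\in\Phi_{\theta_1}}c_\beta e^{-k\beta(\la)},\qquad
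D'_k(x,y)\asymp\max_{\beta'\in\Phi_{\theta_2}}c'_{\beta'}e^{-k\beta'(\la)},\\
D'_k(x,w)\asymp\max_{\al'\in\theta_2}e^{-k\al'(\la)}d_{\al'}(x,w).
\end{gather*}
Again keeping a definite proportion of $W$, we may assume that the same roots $\beta,\beta',\al'$ attain these maxima at $k=k_w$ for every $w$. Then \eqref{pure} and \eqref{cross} give
\begin{align}
t_w&=\log c_\beta+k_w(\al-\beta)(\la)+O(1),\label{e1}\\
\log d_{\al'}(x,w)&=\log c'_{\beta'}+k_w(\al'-\beta')(\la)+O(1).\label{e2}
\end{align}
If $\beta\ne\al$ and $\beta'\ne\al'$, eliminating $k_w$ proves the lemma. We show that $\#W=O(1)$ in the other cases, so that they cannot occur for large $C$.

If $\beta=\al$, this follows from \eqref{e1}, since the $t_w$ are separated.

Suppose that $\beta'=\al'$. By \eqref{e2}, the numbers $d_{\al'}(x,w)$ are all comparable. Let $w^*$ maximize $t_w$, and put $k=k_{w^*}$ and $\varrho=D_k'(x,w^*)>0$. By \eqref{order} and \eqref{Q}, every $w\in W$ satisfies
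$$\varrho\asymp e^{-k\al'(\la)}d_{\al'}(x,w)\lesssim D'_k(x,w)\le H\varrho.$$
If $t_w<t_{w'}$, then \eqref{order} gives $HD_k(w,x)\le D_k(w,w')$, and so $D'_k(w,w')\gtrsim\varrho$ by \eqref{Q}. Thus the points $\ga^ksw$ lie in a ball of radius $H\varrho$ in the compact manifold $\F_{\theta_2}$, at mutual distances $\gtrsim\varrho$. Hence $\#W=O(1)$.
\end{proof}

\subsection*{The product case}
Here the form $(\al'-\beta')-\sigma(\al-\beta)$ is non-zero for every $\sigma\in\br$, since its two parts belong to different factors of $G$. So Theorem \ref{ben} gives an infinite sequence of generic elements whose sets $\Sigma(\ga)$ are pairwise disjoint. From it we select $\ga_i$, $0\le i\le\#\theta_2$, which order $\theta_1=\{\al_1,\dots,\al_p\}$ in the same way:
$$\al_1(\la(\ga_i))<\dots<\al_p(\la(\ga_i)).$$
Flatness then means the same for all $\ga_i$. Let $\mathcal U_\al$ be the finite family of Lipschitz maps $u_\al^{\ga_i}\circ s:U\to\fg_{-\al}$, where $s\in S_{\ga_i}$.

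\begin{lem}\label{sep}
For $\al\in\theta_1$ and $c>0$ there is $n_0$ with the following property. Let $E$ be $(\al,r,R)$-flat, let $x\in E$, and suppose that $E$ contains an $(\al,c)$-ladder $W$ at $x$ with $\#W\ge n_0$ and $r\le d(x,w)\le r'$ for all $w\in W$. Then some $u\in\mathcal U_\al$ satisfies
$$\|u(x)-u(y)\|>r\qquad\text{for all $y\in E$ with $d(x,y)\ge r'$}.$$
\end{lem}
\begin{proof}
Suppose that each $u\in\mathcal U_\al$ fails for some $y$. For each $i$ in turn, pass to a definite proportion of $W$ on which the pairs $(x,w)$ are $s$-transverse for a single $s\in S_{\ga_i}$, and apply Lemma \ref{slope}. We end with $\gtrsim n_0$ points on which all the functions
$$\log d_{\al_i'}(x,w)-\sigma_it_w,\qquad0\le i\le\#\theta_2,$$
vary by $O(1)$, where $\al'_i\in\theta_2$ and $\sigma_i\in\Sigma(\ga_i)$. Two of the roots $\al'_i$ coincide, and the corresponding $\sigma_i$ lie in fixed disjoint finite sets. Subtracting, we see that $t_w$ varies by $O(1)$. This is impossible for large $n_0$.
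\end{proof}

\begin{proof}[Proof of Proposition \ref{hom}(1)]
Shrinking $U$, use a chart of $\F_{\theta_1}$ to regard it as a subset of $\br^{\mathsf d}$. For $E\subset U$, let $N_q(E)$ be the number of half-open dyadic cubes of side $2^{-q}$ which meet $E$. For $0\le j\le p$ and $\sigma\ge0$, consider the following statement.

\begin{quote}
$\mathrm P(j,\sigma)$: There are $C$ and positive numbers $\e_n$ such that, for all $q,n\ge0$, if $E\subset U$ lies in a dyadic cube of side $2^{-q}$ and $\diam_{\al_l}E\le\e_n2^{-q}$ for all $l\le j$, then $N_{q+n}(E)\le C2^{n\sigma}$.
\end{quote}

The statement $\mathrm P(p,0)$ is clear, and $\mathrm P(0,\sigma)$ says that $U$ is $\sigma$-homogeneous. So it suffices to prove that
\begin{equation}\label{ind}
\mathrm P(j,\sigma)\Longrightarrow\mathrm P(j-1,\sigma')\qquad\text{if $\sigma'>\sigma$ and $\sigma'\ge\m$}.
\end{equation}

Put $\al=\al_j$ and $\zeta=(\sigma'-\sigma)/3$. With the constants of $\mathrm P(j,\sigma)$, choose $\tau=2^L\ge2$ such that $C\le\tau^\zeta$, and put $c_0=\e_L$. It is enough to verify $\mathrm P(j-1,\sigma')$ at depths $nL$. So let $E$ lie in a dyadic cube of side $2^{-q}$, with $\diam_{\al_l}E\le\e2^{-q}$ for $l<j$. Put $r_h=2^{-q}\tau^{-h}$, and choose $R\asymp r_0$ with $R\ge\max(r_0,\diam E)$. If $\e$ is small enough in terms of $n$, then for all $h\le n$ the set $E$ is $(\al,r_h,R)$-flat and $\diam_{\al_l}E\le c_0r_h$ for $l<j$. No constant below depends on $E$, $q$ or $n$.

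Form the tree whose generation $h$, for $0\le h\le n$, consists of the dyadic cubes of side $r_h$ meeting $E$. Call a cube $I$ of generation $h<n$ \emph{wide} if $\diam_\al(E\cap I)>c_0r_h$. Every cube has at most $\tau^{\mathsf d}$ children. By $\mathrm P(j,\sigma)$, a cube which is not wide has at most $\tau^{\sigma+\zeta}$ children.

If $x\in E$ lies in a wide cube of generation $h$, there is $w\in E$ with $d_\al(x,w)\asymp d(x,w)\asymp r_h$. Hence there is a constant $J_0$ with the following property. If $x$ lies in $J_0$ wide cubes of generations in $[h,h')$, then after thinning out these points $w$, and discarding boundedly many at each end, we obtain a ladder to which Lemma \ref{sep} applies with $r=r_{h'}$ and $r'=r_h$. Fix an integer $J\ge\mathsf dJ_0/\zeta$. Call a cube $I$ of generation $h\le n-J$ \emph{rich} if some $x_I\in E\cap I$ lies in at least $J_0$ wide cubes of generations in $[h,h+J)$.

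We first count the rich cubes of generation $h$. Divide them into boundedly many classes so that, within a class, the points $x_I$ are $r_h$-separated and Lemma \ref{sep} provides the same map $u$. The points $u(x_I)$ of one class are then $r_{h+J}$-separated, and lie in a subset of $\fg_{-\al}$ of diameter $\lesssim r_0$. Hence generation $h$ has $\lesssim\tau^{h\m}\le\tau^{h\sigma'}$ rich cubes.

Next, assign each cube of generation $n$ to its last rich ancestor, or to the root if it has none. Suppose that it is assigned to $I$, of generation $h$. Cutting the path below $I$ into blocks of length $J$, we see that the path from $I$ to the given cube contains at most $J_0(n-h)/J+J$ wide cubes. A walk which starts at $I$ and repeatedly moves to a uniformly chosen child therefore reaches the given cube with probability at least $\tau^{-(n-h)(\sigma+2\zeta)-\mathsf dJ}$. So $\lesssim\tau^{(n-h)(\sigma'-\zeta)}$ cubes are assigned to $I$. Summing,
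$$N_{q+nL}(E)\lesssim\sum_{h=0}^n\tau^{h\sigma'}\tau^{(n-h)(\sigma'-\zeta)}\lesssim\tau^{n\sigma'}.$$
This proves \eqref{ind}.
\end{proof}

\subsection*{Anosov groups}
For an Anosov group we can place a ladder of our own choosing in every ball. We use the following standard property. There is a compact set $B\subset\cO_{\theta_1}$ such that, for all $x\in\La$ and $0<r\le1$, some $g=l'al\in\Ga$, with $l,l'\in K$ and $a\in A^+$, satisfies
\begin{equation}\label{anosov}
\max_{\al\in\theta_1}e^{-\al(\log a)}\asymp r\qquad\text{and}\qquad lg^{-1}x\in B.
\end{equation}
Indeed, take $g$ on a word geodesic ray from $e$ to $x$. Along the ray, $\min_{\al\in\theta_1}\al(\mu(g))$ tends to infinity with bounded increments, which gives the first condition. The second is the uniform transversality of $g^{-1}x$ to the repelling flag of $g$, which is \cite[Lemma 2.5]{BPS} applied to the Tits representations of the roots in $\theta_1$.

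\begin{proof}[Proof of Proposition \ref{hom}(2)]
For $\al\in\theta_1$, let $\mathcal L_\al$ be the set of points of $\operatorname{int}\mathcal L$ where $\al$ is strictly smaller than the other roots in $\theta_1$. Let $\theta_0=\{\al:\mathcal L_\al\ne\emptyset\}$. The union of these cones is dense in $\mathcal L$. So, by Theorem \ref{ben}(2), in \eqref{anosov} we have $e^{-\al(\log a)}\asymp r$ for some $\al\in\theta_0$.

For each $\al\in\theta_0$, choose generic elements $\ga_\al,\delta_\al\in\Ga$ with Jordan projections in $\mathcal L_\al$ such that
\begin{equation}\label{nonres}
(\al'-\sigma\al)(\la(\delta_\al))\ne0\qquad\text{for all $\al'\in\theta_2$ and $\sigma\in\Sigma(\ga_\al)$}.
\end{equation}
This is possible because $\al\notin\theta_2$. We take $U$ as in Lemma \ref{trans} for the elements $\ga_\al$.

Fix $\delta=\delta_\al$, and take $z\in\La\cap\cO_\theta^\delta$ with $u_\beta^\delta(z)\ne0$ for all $\beta\in\theta$. Then $d_\beta(\delta^kz,\delta^+)\asymp e^{-k\beta(\la(\delta))}$. We restrict $k$ to a subsequence along which $\delta^kz$ approaches $\delta^+$ with a limiting direction $v_\beta$ in each $\F_\beta$.

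Let $B'\subset\cO_{\theta_1}$ be a compact neighborhood of $B$, and let $l\in K$ be such that $l\La_{\theta_1}$ meets $B$. The set of $g'\in\Ga$ with $lg'\delta^+\in\operatorname{int}B'$ is Zariski dense, since finitely many of its left translates cover $\Ga$. By Lemma \ref{zar}, it contains an element with $lg'\delta^+\in\cO_\theta$ and $du_\beta(lg'v_\beta)\ne0$ for all $\beta\in\theta$. These conditions are open in $l$. By compactness, finitely many $g'$ serve all such $l$, with uniform bounds.

Now let $U'$ be a neighborhood of $\xi_0$ with closure in the interior of $U$. Given $x\in U'$ and small $r$, take $g$ from \eqref{anosov}, then $\al\in\theta_0$ with $e^{-\al(\log a)}\asymp r$, and then $\delta=\delta_\al$ and $g'$ as above. Put $x'=gg'\delta^+$ and $w_k=gg'\delta^kz$. By \eqref{lin}, $d(x,x')\lesssim r$ and, for $k$ larger than a fixed constant,
$$d_\beta(x',w_k)\asymp e^{-\beta(\log a)-k\beta(\la(\delta))}\qquad(\beta\in\theta).$$
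In particular $d(x',w_k)\asymp d_\al(x',w_k)\asymp re^{-k\al(\la(\delta))}$, and these points lie in $U$. By \eqref{nonres}, a function $\log d_{\al'}(x',w_k)-\sigma\log d(x',w_k)$, with $\al'\in\theta_2$ and $\sigma\in\Sigma(\ga_\al)$, can vary by at most $C$ only on a set of $O(C)$ values of $k$.

Fix a sufficiently large finite set of large, well separated values of $k$. The corresponding $w_k$ form a ladder at $x'$ with distances in $[\e r,r]$, where $\e>0$ is independent of $x$ and $r$. A definite proportion of the pairs $(x',w_k)$ are $s$-transverse for a single $s\in S_{\ga_\al}$, and the conclusion of Lemma \ref{slope} fails for them. The set $U$ is $(\al,\e r,\diam U)$-flat for $\ga_\al$, because $\la(\ga_\al)\in\mathcal L_\al$. Hence
$$\|u_\al^{\ga_\al}(sx')-u_\al^{\ga_\al}(sy)\|>\e r\qquad\text{for all $y\in U$ with $d(x',y)\ge r$}.$$

Finally, let $E\subset U'$ be $C_1r$-separated, of diameter at most $R\ge r$. If the constant $C_1$ is large, the points $x'$, for $x\in E$, are $r$-separated. Group them according to $(\al,s)$. Each group is mapped by $u_\al^{\ga_\al}\circ s$ injectively to an $\e r$-separated subset of $\fg_{-\al}$ of diameter $\lesssim R$. So $\#E\lesssim(R/r)^\m$.
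\end{proof}

\section{One-point rigidity}\label{s:one}

Fix $\xi\in\La$. Let $\psi$ be a translate of the chart $\varphi_{\theta_2}$ centered at $f(\xi)$. Viewed as a rational map on $G$, it has the form $p/q$, where $q\ne0$ is a regular function and $p$ is a vector of regular functions. The function $q$ and the coordinates of $p$ lie in a finite-dimensional space $V$ of regular functions which is invariant under left translations. In the product case we take $V$ to consist of functions on $G_2$.

Let $g_n\in G$ and $t_n>0$. After normalizing each pair $(t_np(g_n\,\cdot),q(g_n\,\cdot))$ to have norm one, a subsequence converges to a pair $(p_\infty,q_\infty)\ne(0,0)$. We call it a \emph{limit pair} of $t_n\psi\circ g_n$, and pass to this subsequence.

\begin{lem}\label{pair}
Suppose that, for $g$ in a Zariski dense subset of $G$, the vector $t_n\psi(g_ng)$ is defined for large $n$ and has an accumulation point $v(g)$. Then $p_\infty(g)=q_\infty(g)v(g)$ for these $g$. Moreover $q_\infty\ne0$, and $p_\infty/q_\infty$ is right $P_{\theta_2}$-invariant.
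\end{lem}
\begin{proof}
The identity $p=q\psi$ holds on the domain of the chart, and gives the first assertion in the limit. If $q_\infty=0$, Zariski density would then force $p_\infty=0$. Finally, the identity $p(gh)q(g)=p(g)q(gh)$, for $g\in G$ and $h\in P_{\theta_2}$, is preserved by left translation, scaling and limits.
\end{proof}

\subsection*{Conical points}
The point $\xi=gP_{\theta_1}$ is \emph{conical} if some sequence $\ga_n\in\Ga$ acts on $\F_{\theta_1}$ as $gm_na_nc_n$, where $m_n\in K\cap P_{\theta_1}$, the $c_n$ converge in $G$, and $a_n\in A^+$ satisfies
\begin{equation}\label{reg}
\min_{\al\in\theta_1}\al(\log a_n)\to\infty.
\end{equation}
The definition in \cite[Remark 4.5]{COZ} leaves the divergence of $a_n$ implicit. It cannot be read as merely $a_n\to\infty$; see Remark \ref{fuchs}. In the next proposition $G$ is any connected semisimple real algebraic group. Theorem \ref{one}(2) is a special case.

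\begin{prop}\label{tukia}
If $f$ is differentiable and bi-Lipschitz at a conical point $\xi$, then $\theta_1\cap\theta_2\ne\emptyset$.
\end{prop}
\begin{proof}
Let $\psi_1=\varphi_{\theta_1}\circ g^{-1}$, and let $D$ be the derivative of $f$ in the charts $\psi_1$ and $\psi$. Let $c=\lim c_n$, and let $r_n$ be the norm of $\Ad(m_na_n)$ on $\fn^-_{\theta_1}$. Then $r_n\to0$, and we may assume that $r_n^{-1}\Ad(m_na_n)\to B\ne0$ on $\fn^-_{\theta_1}$. For $x\in\La$ with $cx\in\cO_{\theta_1}$, we have
$$r_n^{-1}\psi_1(\ga_nx)\to B\varphi_{\theta_1}(cx),\quad\text{and hence}\quad r_n^{-1}\psi(\ga_nx)\to DB\varphi_{\theta_1}(cx).$$
Since $f$ is bi-Lipschitz at $\xi$, the second limit is non-zero whenever the first is. These points $x$ are Zariski dense in $\F_\theta$, so $DB\ne0$. Thus $R(h)=DB\varphi_{\theta_1}(chP_{\theta_1})$ is a non-constant rational map on $G$, and it is right $P_{\theta_1}$-invariant.

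By Lemma \ref{pair}, $R=p_\infty/q_\infty$ for a limit pair of $r_n^{-1}\psi\circ\ga_n$. So $R$ is also right $P_{\theta_2}$-invariant. Therefore $P_{\theta_1}$ and $P_{\theta_2}$ do not generate $G$, that is, $\theta_1\cap\theta_2\ne\emptyset$.
\end{proof}

\subsection*{Myrberg points}
Let $\widehat\La_1$ be the limit set of $\Ga_1$ in the Furstenberg boundary of $G_1$. As in \cite[Definition 8.1]{LO}, call $\xi\in\La_1$ a \emph{Myrberg point} if, for all $x\in\La_1$ and $z\in\widehat\La_1$, there are $g_n\in\Ga_1$ with $g_n\xi\to x$ and $g_n\to z$.

Let $\omega$ be a probability measure whose support generates $\Ga_1$ as a semigroup. By theorems of Guivarc'h--Raugi and Goldsheid--Margulis (see \cite[Section 10.1]{BQ}), each flag manifold of $G_1$ carries a unique $\omega$-stationary probability measure, whose support is the limit set. The random walk converges almost surely to a point of $\widehat\La_1$, and the law of that point is the stationary measure.

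\begin{lem}\label{myr}
The Myrberg points form a residual subset of $\La_1$, which has full measure for the stationary measure $\nu$ of every such $\omega$.
\end{lem}
\begin{proof}
We work in $G_1$. Let $W\subset\La_1$ be non-empty and open, and let $Z$ be an open subset of the Furstenberg boundary meeting $\widehat\La_1$. For $T\in\mathbb N$, let $\Ga(T)$ be the set of $g=l'al\in\Ga_1$ with $l'P\in Z$ and $\al(\log a)>T$ for all simple $\al$. Put
$$Y_T=\bigcup_{g\in\Ga(T)}g^{-1}W,\qquad Y=\bigcap_TY_T.$$
A point which lies in $\Ga_1Y$ for all $W$ and $Z$ in countable bases is a Myrberg point, by a diagonal argument.

Choose a loxodromic $\ga\in\Ga_1$ with $\ga^+\in W$ and $\ga^-\in Z$. For $h\in\Ga_1$ and large $k$ we have $\ga^{-k}h^{-1}\in\Ga(T)$, so $h\ga^+\in Y_T$. Thus each $Y_T$ is open and dense, and $Y$ is residual.

Let $\check\omega(g)=\omega(g^{-1})$, with stationary measure $\check\nu$ on $\widehat\La_1$. Stationarity gives $\nu(Y_T)\ge\check\omega^{*n}(\Ga(T))\,\nu(W)$. Letting $n\to\infty$ and then $T\to\infty$, we get $\nu(Y)\ge\check\nu(Z)\nu(W)>0$. By uniqueness $\nu$ is ergodic, so $\nu(\Ga_1Y)=1$.
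\end{proof}

\begin{proof}[Proof of Theorem \ref{one}(1)]
Let $f$ be $\kappa$-bi-H\"older at the Myrberg point $\xi$. Let $\ga\in\Ga$ be any loxodromic element, and put $\la=\la(\ga)$. Choose $g_n\in\Ga$ such that $g_n\xi\to\ga^+$ in $\La$ and, in $G_1$, $g_n\to\ga^-$.

In $G_1$, write $\ga=h\,am\,h^{-1}$ and $g_n^{-1}=l_n'a_nl_n\in KA^+K$. We may assume that $l_n\to l$. All simple roots of $G_1$ tend to infinity on $\log a_n$, and $lhw_0P=w_0P$, that is, $lh\in MAN^-$. So $u_\al\circ l$ differs from $u_\al^\ga$ by a similarity. The set
$$\Omega=\{x\in\La\cap\cO^\ga_\theta:u_\al^\ga(x)\ne0\text{ for all }\al\in\theta\}$$
is $\ga$-invariant and Zariski dense in $\F_\theta$. For $x\in\Omega$ and every $\al\in\theta$ which is a root of $G_1$, \eqref{lin} gives
\begin{equation}\label{zoom}
d_\al(g_n^{-1}x,\xi)=d_\al(a_nl_nx,a_nl_ng_n\xi)\asymp e^{-\al(\log a_n)}\|u_\al^\ga(x)\|
\end{equation}
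once $n$ is large in terms of $x$. The implied constants do not depend on $x$, since both $a_nl_nx$ and $a_nl_ng_n\xi$ tend to $eP_\al$.

Put $r_n=\max_{\al\in\theta_1}e^{-\al(\log a_n)}$. Along a subsequence, $e^{-\al(\log a_n)}/r_n\to t_\al$ for $\al\in\theta_1$, and the $t_\al$ are not all zero. For $x\in\Omega$ and large $n$, we get
$$d(g_n^{-1}x,\xi)\asymp r_nR_1(x),\qquad R_1(x)=\max_{\al\in\theta_1}t_\al\|u_\al^\ga(x)\|.$$
The hypothesis on $f$ now gives
\begin{equation}\label{zoom2}
d'(g_n^{-1}x,\xi)\asymp r_n^\kappa R_1(x)^\kappa .
\end{equation}
Note that there is $\al\in\theta_1$ such that $R_1(\ga^kx)\asymp e^{-k\al(\la)}$ as $k\to\infty$, for each $x\in\Omega$.

Suppose that we are in the product case. Let $(p_\infty,q_\infty)$ be a limit pair of $r_n^{-\kappa}\psi\circ g_n^{-1}$. By \eqref{zoom2} and Lemma \ref{pair}, there is $g\in G$ with $gP_\theta\in\Omega$ and $q_\infty(g)\ne0$, and
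$$\|p_\infty(\ga^kg)\|\asymp e^{-k\kappa\al(\la)}|q_\infty(\ga^kg)|\qquad(k\ge0).$$
Let $\mathcal X$ be the finite set of weights of $A$ acting on $V$ by $F\mapsto F(a\,\cdot)$. It does not depend on $\ga$. For $F\in V$, the sequence $F(\ga^kg)$ is a finite sum $\sum c_jz_j^k$ with $\log|z_j|\in\mathcal X(\la)$. Unless it vanishes identically, $\limsup\frac1k\log|F(\ga^kg)|$ therefore belongs to $\mathcal X(\la)$. Hence $\kappa\al(\la)=(\chi-\chi')(\la)$ for some $\chi,\chi'\in\mathcal X$. The form $\kappa\al-\chi+\chi'$ is non-zero, because $\al$ belongs to $G_1$ while $\chi,\chi'$ belong to $G_2$. As $\ga$ was arbitrary, $\mathcal L$ lies in a finite union of hyperplanes. This contradicts Theorem \ref{ben}.

So we are in the diagonal case, and \eqref{zoom} also applies to $\theta_2$. Along a further subsequence, $d'(g_n^{-1}x,\xi)\asymp r_n'R_2(x)$, where $r_n'$ and $R_2$ are defined like $r_n$ and $R_1$. By \eqref{zoom2}, the values of $R_2/R_1^\kappa$ at any two points of $\Omega$ are uniformly comparable. Evaluating along $\ga^kx$, we get $\al'(\la)=\kappa\al(\la)$ for some $\al\in\theta_1$ and $\al'\in\theta_2$. By Theorem \ref{ben}, one of the finitely many forms $\al'-\kappa\al$ must be zero. Thus $\kappa=1$ and $\theta_1\cap\theta_2\ne\emptyset$.
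\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Put $\Theta=\theta_1\cap\theta_2$. The stated condition means that $\kappa=1$, $\Theta\ne\emptyset$ and $d\asymp d_\Theta\asymp d'$ on $\La$. It is clearly sufficient.

Conversely, let $f$ be $\kappa$-bi-H\"older. By Theorem \ref{one}(1) and Lemma \ref{myr}, $\kappa=1$ and $\Theta\ne\emptyset$, so $d\asymp d'$. Suppose that $d_\Theta(x_n,y_n)/d(x_n,y_n)\to0$. Choose a loxodromic $\ga\in\Ga$ such that the simple roots take distinct values at $\la=\la(\ga)$. By Lemma \ref{move}, we may assume that $x_n,y_n$ lie in the set $U$ of Lemma \ref{trans}. Along a subsequence, $d_\al(x_n,y_n)/d(x_n,y_n)\to t_\al<\infty$ for each $\al\in\theta$. Here $t_\al=0$ on $\Theta$ and $\max_{\al\in\theta_1}t_\al=1$. Lemma \ref{trans}(2) gives
$$\max_{\al\in\theta_1}t_\al e^{-k\al(\la)}\asymp\max_{\al\in\theta_2}t_\al e^{-k\al(\la)}\qquad(k\ge0).$$
So the same root dominates both sides as $k\to\infty$. It lies in $\Theta$ and has $t_\al>0$, a contradiction.
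\end{proof}

\section{Examples}

We first show that the threshold $\m=1$ is sharp for split groups. The argument is the usual one for hyperconvex representations (cf.\ \cite{PSW}).

\begin{prop}\label{hitchin}
Let $G_1,G_2$ be split and let $P_1,P_2$ be arbitrary. There are a $P_1$-Anosov Zariski dense group $\Ga_1$ with $0<\mathcal H^1(\La_1)<\infty$, and a Zariski dense representation $\rho$ which has a quasiconformal boundary map but does not extend to $G_1$.
\end{prop}
\begin{proof}
Let $\Delta$ be a torsion-free cocompact Fuchsian group. Generic Hitchin representations are Zariski dense (see \cite{Sa}), so we can choose Zariski dense Hitchin representations $\rho_i:\Delta\to G_i$ such that $\rho=\rho_2\circ\rho_1^{-1}$ does not extend. By \cite{FG,La}, each $\rho_i$ is Borel Anosov with a positive limit curve $\phi_i$. Positivity implies that if $l\phi_i(z)=w_0P$, then $x\mapsto u_\al(l\phi_i(x))$ is defined and injective on $\partial\Delta-\{z\}$, for every simple root $\al$.

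Let $(x_n,y_n,w_n)$ be triples of distinct points of $\partial\Delta$ whose diameters tend to $0$. By cocompactness, along a subsequence there are $g_n\in\Delta$ with $g_n^{-1}\to z\in\partial\Delta$ and $g_n^{-1}(x_n,y_n,w_n)\to(x,y,w)$, where $x,y,w$ differ from $z$ and are not all equal. Write $\rho_i(g_n)=l_n'a_nl_n$ with $l_n\to l$, so that $l\phi_i(z)=w_0P$. By \eqref{lin},
$$d_\al(\phi_i(x_n),\phi_i(y_n))\asymp e^{-\al(\log a_n)}\bigl(\|u_\al(l\phi_i(x))-u_\al(l\phi_i(y))\|+o(1)\bigr),$$
and likewise for $(x_n,w_n)$. The ratio of the first distance to the second thus tends to infinity if $x=w$, and is bounded otherwise. This criterion depends neither on $i$ nor on $\al$. So ratios of distances which are bounded in $\La_1$ are bounded in $\La_2$, and the boundary map is quasiconformal. Finally, $\La_1$ is a circle, so $\mathcal H^1(\La_1)>0$, and $\mathcal H^1(\La_1)<\infty$ by Theorem \ref{qc2}.
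\end{proof}

\begin{Rmk}\label{fuchs}
Classical examples show that the hypotheses in Theorem \ref{one} are needed. Let $\rho$ be induced by a homeomorphism between finite area hyperbolic surfaces which is not homotopic to an isometry.

If some closed geodesic has the same length $\ell$ on both surfaces, we can normalize so that $f(e^\ell x)=e^\ell f(x)$. Then $f$ is bi-Lipschitz at the conical point $0$. So ``Myrberg'' cannot be replaced by ``conical'' in (1).

If the surfaces have a cusp, we can normalize so that $f(x+1)=f(x)+1$. Then $f$ has derivative $1$ at $\infty$. So ``conical'' cannot be dropped from (2). Now take the product of this self-joining with a cocompact lattice in a third copy of $\operatorname{PSL}_2(\br)$. Every limit point would be conical if \eqref{reg} were weakened to $a_n\to\infty$, and Proposition \ref{tukia} would then be false.
\end{Rmk}

\end{document}
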